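\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{An elementary proof of hyperbolicity\\ for cone-offs of CAT(0) cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Genevois: a cone-off of a CAT(0) cube complex over convex subcomplexes is hyperbolic as soon as the thick flat rectangles become uniformly bounded in it. The proof uses only hyperplanes, medians and the triangle inequality. It needs neither disc diagrams nor the guessing geodesics criterion, and it gives an explicit constant. As applications, we recover the characterisations of hyperbolicity for the $\ell_1$ and $\ell_\infty$ metrics.
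\end{abstract}

\tableofcontents

\section{Introduction}

Many groups act on CAT(0) cube complexes, and one would often like to turn such an action into an action on a hyperbolic space. A natural attempt is to shrink the flat parts of the complex, by means of the following construction.

\begin{definition}
Given a collection $\mathcal{Q}$ of subcomplexes of a CAT(0) cube complex $X$, the \emph{cone-off of $X$ over $\mathcal{Q}$} is the graph with the same vertices as $X$, two of them being adjacent if they are adjacent in $X$ or lie in a common member of $\mathcal{Q}$.
\end{definition}

A \emph{flat rectangle} of $X$ is a copy of a square complex $[0,k] \times [0,\ell]$ whose one-skeleton is isometrically embedded in that of $X$. We call it \emph{$L$-thick} when $\min(k,\ell) \geq L$, and \emph{$L$-thin} when $\min(k,\ell) \leq L$. Genevois showed that these rectangles are all one has to shrink.

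\begin{thm}\label{main}\emph{\cite[Theorem 4.1]{ConingOff}}
Let $Y$ be the cone-off of a CAT(0) cube complex $X$ over a collection of combinatorially convex subcomplexes, and let $C,L \geq 1$. If every $L$-thick flat rectangle of $X$ has diameter at most $C$ in $Y$, then $Y$ is hyperbolic, with a constant depending only on $C$ and $L$.
\end{thm}

Our purpose is to give a simpler proof of this statement. As in \cite{ConingOff}, the complex is not assumed to be finite-dimensional or locally finite.

The original proof has two ingredients. The first is the theory of disc diagrams: Wise's reduction lemma, an analysis of diagrams of minimal complexity and an embedding criterion produce flat squares inside geodesic bigons. It follows that bigons, and then triangles of intervals, are thin in $Y$. The second is the guessing geodesics criterion of Masur--Schleimer and Bowditch \cite[Theorem 3.15]{MS}, \cite[Proposition 3.1]{Bowditch}, which converts this into hyperbolicity. The later extensions to isometrically embedded subcomplexes \cite[Theorem 2.8]{Cyclic} and to quasi-median graphs \cite[Theorem 6.13]{Polynomial} follow the same plan, with staircases in place of squares.

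We use neither ingredient. Write $I(x,y)$ for the interval between two vertices in $X$, and $(x|y)_w$ for the Gromov product in $Y$. The proof has three steps.
\begin{itemize}
	\item Triangles of intervals are thin in $Y$. This is read off a single rectangle, given by a formula, with no detour through bigons.
	\item The product $(x|y)_w$ is uniformly bounded for $w \in I(x,y)$.
	\item Taking for $w$ a median vertex gives the four-point condition.
\end{itemize}

The new point is the second step. Bowditch proves his criterion by choosing a point of a preferred path as far as possible from a geodesic, and cutting this geodesic into three pieces. The length of the middle piece is comparable to the unknown maximum, so a logarithmic estimate is needed to close the argument. A further step then puts geodesics near preferred paths. (See \cite{Shlomovich} for a recent quantitative proof of the same type.) We borrow the extremal choice and the three pieces, but we maximise the \emph{Gromov product}. The unknown maximum then cancels, the middle piece has bounded length from the start, and the crudest estimate suffices.

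The other two steps have precedents. Rectangles are built without disc diagrams in \cite[Lemma 2.110]{Qm}, and the case of Theorem \ref{main} where nothing is coned off goes back to \cite[Corollary 5]{CDEHV}. Deducing the four-point condition from approximate additivity along intervals is also the approach taken for the hyperbolic models of \cite{Survey}.

\medskip
Section \ref{prelim} fixes the notation and gives the formula for rectangles. Theorem \ref{main} is proved in Section \ref{collapsing}, under a weaker hypothesis. Section \ref{metrics}, which is not needed for that proof, uses the weaker hypothesis to recover the two other hyperbolicity criteria of \cite{ConingOff}.

\section{Preliminaries}\label{prelim}

Let $X$ be a CAT(0) cube complex and $d_X$ the graph metric on its vertices. The \emph{interval} $I(x,y)$ is the set of vertices lying on $d_X$-geodesics from $x$ to $y$. A subcomplex is \emph{combinatorially convex} if it contains all the $d_X$-geodesics between its vertices. We allow flat rectangles to have a side of length zero.

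\paragraph{Hyperplanes and medians.}
The proof of Theorem \ref{main} takes only the following foundational facts from the literature on cube complexes.
\begin{itemize}
	\item Each hyperplane divides the vertices into two halfspaces, and $d_X(x,y)$ is the number of hyperplanes separating $x$ from $y$ \cite{Sageev}.
	\item For all vertices $x,y,z$, the set $I(x,y) \cap I(y,z) \cap I(x,z)$ consists of one vertex, the \emph{median} $m(x,y,z)$. Every $4$-cycle bounds a square \cite{Chepoi}.
\end{itemize}

Once a base vertex $w$ is chosen, we write $\bar{x}$ for the finite set of hyperplanes separating $w$ from $x$. Thus $\bar{w}= \emptyset$ and $d_X(x,y)= \#(\bar{x} \,\triangle\, \bar{y})$, whence
\begin{equation}\label{interval}
u \in I(x,y) \iff \bar{x} \cap \bar{y} \subset \bar{u} \subset \bar{x} \cup \bar{y}.
\end{equation}
It follows that the set attached to $m(x,y,z)$ consists of the hyperplanes which belong to at least two of $\bar{x},\bar{y},\bar{z}$.

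\begin{lemma}\label{rectangle}
Suppose that $\bar{p}$ and $\bar{q}$ are disjoint subsets of $\bar{z}$. Let $(p_0, \ldots, p_k)$ and $(q_0, \ldots, q_\ell)$ be $d_X$-geodesics from the base vertex $w$ to $p$ and to $q$. Then the vertices $r_{ij}=m(p_i,q_j,z)$ satisfy $\bar{r}_{ij}= \bar{p}_i \sqcup \bar{q}_j$, and they are the vertices of a flat rectangle $[0,k] \times [0,\ell]$.
\end{lemma}

\noindent
\textbf{Proof.} The sets $\bar{p}_i$ grow from $\emptyset$ to $\bar{p}$ one element at a time, and likewise for the $\bar{q}_j$. So $\bar{p}_i$ and $\bar{q}_j$ are disjoint subsets of $\bar{z}$, which gives the formula for $\bar{r}_{ij}$. Hence $d_X(r_{ij},r_{i'j'})=|i-i'|+|j-j'|$, and the $4$-cycles of this grid are filled by squares. $\square$

\paragraph{Gromov products.}
In a connected graph with metric $d$, set
\[ (x|y)_w= \tfrac{1}{2} \big( d(x,w)+d(w,y)-d(x,y) \big). \]
This is a $1$-Lipschitz function of $w$, which vanishes on any geodesic $\gamma$ from $x$ to $y$. Therefore
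\begin{equation}\label{G1}
(x|y)_w \leq d(w,\gamma).
\end{equation}
Also, the triangle inequality $d(x,w) \leq d(x,y)+d(y,w)$ can be rewritten as
\begin{equation}\label{G2}
d(x,w) \leq d(x,y)+(x|y)_w.
\end{equation}
We call the graph \emph{$\delta$-hyperbolic} if all vertices $x,y,z,s$ satisfy Gromov's four-point condition
\[ d(x,y)+d(z,s) \leq \max \big( d(x,z)+d(y,s), \ d(y,z)+d(x,s) \big) + 2\delta. \]
This agrees with the definition by thin triangles, each constant being bounded in terms of the other \cite[Proposition III.H.1.22]{BH}. (Allowing points inside edges increases $\delta$ by at most $2$.)

\section{Collapsing flat rectangles}\label{collapsing}

In this section, $d$ denotes the metric of the cone-off $Y$. Distances and Gromov products are computed in $Y$, whereas intervals and medians are always those of $X$. We prove the following statement.

\begin{thm}\label{general}
Let $Y$ be the cone-off of a CAT(0) cube complex $X$ over a collection of combinatorially convex subcomplexes, and let $D \geq 1$. Suppose that, in every flat rectangle of $X$, each corner is at distance at most $D$ in $Y$ from one of the two opposite sides. Then $Y$ is $(8D^2+9D)$-hyperbolic.
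\end{thm}

\noindent
Here, the sides of $[0,k] \times [0,\ell]$ opposite to $(0,0)$ are $\{k\} \times [0,\ell]$ and $[0,k] \times \{ \ell \}$. Theorem \ref{main} follows by taking $D= \max(C,L)$. Indeed, an $L$-thick rectangle has diameter at most $C$ in $Y$, and in any other rectangle each corner is joined to an opposite side by fewer than $L$ edges.

\medskip \noindent
We keep the hypotheses of Theorem \ref{general} until the end of the section.

\begin{lemma}\label{thin}
For all vertices $x,y,z$, every $w \in I(x,y)$ is within distance $D$ of $I(x,z) \cup I(z,y)$.
\end{lemma}

\noindent
\textbf{Proof.} Take $w$ as the base vertex, so that $\bar{x} \cap \bar{y} = \emptyset$ by \eqref{interval}. Set $p=m(w,x,z)$ and $q=m(w,y,z)$. Then $\bar{p}= \bar{x} \cap \bar{z}$ and $\bar{q}= \bar{y} \cap \bar{z}$ are disjoint subsets of $\bar{z}$, and Lemma \ref{rectangle} provides a flat rectangle with corner $r_{00}=w$. The vertices of the two opposite sides satisfy
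\[ \bar{x} \cap \bar{z} \subset \bar{r}_{kj} \subset \bar{z} \qquad \text{and} \qquad \bar{y} \cap \bar{z} \subset \bar{r}_{i \ell} \subset \bar{z}. \]
By \eqref{interval}, these sides lie in $I(x,z)$ and $I(z,y)$ respectively. By hypothesis, $w$ is within distance $D$ of one of them. $\square$

\begin{lemma}\label{crude}
If $\gamma$ is a geodesic of $Y$ of length $n$ from $x$ to $y$, then $d(w,\gamma) \leq Dn$ for every $w \in I(x,y)$.
\end{lemma}

\noindent
\textbf{Proof.} The case $n=0$ is trivial. If $n=1$, then $x$ and $y$ lie in an edge of $X$ or in a coned-off subcomplex. This edge or subcomplex contains $w$ by convexity, so $d(w,x) \leq 1 \leq D$. If $n \geq 2$, apply Lemma \ref{thin} with $z$ an interior vertex of $\gamma$. By induction, $d(w,\gamma) \leq D+D(n-1)$. $\square$

\medskip \noindent
The key step removes the dependence on $n$.

\begin{prop}\label{key}
If $w \in I(x,y)$, then $(x|y)_w \leq K$, where $K=4D(D+1)$.
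\end{prop}

\noindent
\textbf{Proof.} Fix $N \geq 0$, and consider all the triples $(x,y,w)$ with $d(x,y) \leq N$ and $w \in I(x,y)$. The products $(x|y)_w$ belong to $\frac{1}{2}\mathbb{Z}$, and are at most $DN$ by \eqref{G1} and Lemma \ref{crude}. Choose a triple for which $G=(x|y)_w$ is largest. As $N$ is arbitrary, it is enough to show that $G \leq K$.

Let $\gamma=(x_0, \ldots, x_n)$ be a geodesic of $Y$ from $x$ to $y$, and set $t=d(x,w)-G$. Then
\[ d(x,w)=t+G \qquad \text{and} \qquad d(y,w)=(n-t)+G, \]
and $0 \leq t \leq n$ by \eqref{G1}. Let $a$ be the last vertex $x_i$ with $i<t-2D$, or $a=x$ if there is none. Let $b$ be the first vertex $x_j$ with $j>t+2D$, or $b=y$ if there is none. In all cases,
\[ d(a,b) \leq 4D+2. \]
Two applications of Lemma \ref{thin} give a vertex
\[ w' \in I(x,a) \cup I(a,b) \cup I(b,y) \qquad \text{with} \qquad d(w,w') \leq 2D. \]

We claim that $w' \in I(a,b)$. If $a=x$, then $I(x,a)=\{a\} \subset I(a,b)$. If $a \neq x$, then $d(x,a)<t-2D$. Since $d(x,a) \leq N$, the maximality of $G$ and \eqref{G2} show that every $u \in I(x,a)$ satisfies
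\[ d(x,u) \leq d(x,a)+(x|a)_u < (t-2D)+G = d(x,w)-2D. \]
Hence $d(u,w)>2D$, and $w' \notin I(x,a)$. The same argument, with $y$, $b$, $n-t$ in place of $x$, $a$, $t$, shows that either $I(b,y) \subset I(a,b)$ or $w' \notin I(b,y)$. This proves the claim.

Lemma \ref{crude}, applied to the part of $\gamma$ between $a$ and $b$, now yields
\[ G \leq d(w,\gamma) \leq d(w,w')+d(w',\gamma) \leq 2D+D(4D+2)=K. \qquad \square \]

\medskip \noindent
\textbf{Proof of Theorem \ref{general}.} Let $x,y,z,s$ be four vertices, and set $w=m(x,y,s)$. By Lemma \ref{thin}, after exchanging $x$ and $y$ if necessary, $w$ is within distance $D$ of $I(x,z)$. As the Gromov product is $1$-Lipschitz in its base point, Proposition \ref{key} gives $(x|z)_w \leq K+D$. It also gives $(y|s)_w \leq K$, because $w \in I(y,s)$. Therefore
\begin{align*}
d(x,y)+d(z,s) & \leq \big( d(x,w)+d(w,z) \big) + \big( d(y,w)+d(w,s) \big) \\
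& \leq d(x,z)+d(y,s)+2(2K+D).
\end{align*}
This is the four-point condition with $\delta=2K+D=8D^2+9D$. $\square$

\begin{remark}
Nothing is required of the growth of the bound in Lemma \ref{crude}: any finite function of $n$ would prove hyperbolicity. If one cares about the constant, cutting $\gamma$ at a middle vertex improves the bound to $1+D \lceil \log_2 n \rceil$ for $n \geq 1$. The same proof then gives $\delta=O(D \log (D+1))$.
\end{remark}

\section{Application to the \texorpdfstring{$\ell_1$}{l1} and \texorpdfstring{$\ell_\infty$}{l-infinity} metrics}\label{metrics}

We now deduce \cite[Theorems 3.3 and 6.1]{ConingOff}, which have separate proofs there. Recall that two distinct hyperplanes are \emph{transverse} if they cross in a square, or equivalently if each halfspace of one meets each halfspace of the other. Otherwise they are \emph{disjoint}. For $r,s \geq 1$, an \emph{$(r,s)$-grid} consists of hyperplanes $V_1, \ldots, V_r$ and $H_1, \ldots, H_s$ bounding nested halfspaces $V_1^+ \supsetneq \cdots \supsetneq V_r^+$ and $H_1^+ \supsetneq \cdots \supsetneq H_s^+$, with each $V_i$ transverse to each $H_j$. It is \emph{$C$-thin} if $\min(r,s) \leq C$.

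Let $d_\infty$ denote the metric of the cone-off of $X$ over its cubes, which are convex. By \cite[Corollary 2.5]{BvdV}, $d_\infty(x,y)$ is the largest size of a family of pairwise disjoint hyperplanes separating $x$ from $y$. The halfspaces containing $y$ bounded by such a family are nested.

\begin{cor}\label{l1}
For a CAT(0) cube complex $X$, the following conditions are equivalent:
\begin{itemize}
	\item[(i)] $(X,d_X)$ is hyperbolic;
	\item[(ii)] for some $L$, all flat rectangles are $L$-thin;
	\item[(iii)] $\dim X< \infty$ and, for some $C$, all grids are $C$-thin.
\end{itemize}
\end{cor}

\begin{cor}\label{linfty}
The space $(X,d_\infty)$ is hyperbolic exactly when, for some $C$, all grids of $X$ are $C$-thin.
\end{cor}

\noindent
Both rest on a translation between grids and rectangles.

\begin{lemma}\label{grid}
There is an $(r,s)$-grid in $X$ if and only if some flat rectangle has a corner $w$ whose adjacent corners $p,q$ satisfy $d_\infty(w,p) \geq r$ and $d_\infty(w,q) \geq s$.
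\end{lemma}

\noindent
\textbf{Proof.} Given such a rectangle, take $w$ as the base vertex. Each hyperplane of $\bar{p}$ crosses each hyperplane of $\bar{q}$ in a square of the rectangle. So $r$ pairwise disjoint members of $\bar{p}$ and $s$ pairwise disjoint members of $\bar{q}$ form a grid.

Conversely, given a grid, write $V_i^-,H_j^-$ for the complementary halfspaces, and choose vertices
\[ u \in V_1^- \cap H_1^-, \quad x \in V_r^+ \cap H_1^-, \quad y \in V_1^- \cap H_s^+, \quad z \in V_r^+ \cap H_s^+. \]
The vertex $w=m(u,x,y)$ lies in $V_1^- \cap H_1^-$ and in $I(x,y)$. In the rectangle built in the proof of Lemma \ref{thin}, the set $\bar{p}=\bar{x} \cap \bar{z}$ contains every $V_i$, and $\bar{q}= \bar{y} \cap \bar{z}$ contains every $H_j$. $\square$

\medskip \noindent
\textbf{Proof of Corollary \ref{l1}.} The four-point condition at the corners of a flat square $[0,k]^2$ reads $4k \leq 2k+2\delta$, so $(i)$ implies $(ii)$. The converse is Theorem \ref{general} for the empty collection. A $2k$-cube contains a flat square $[0,k]^2$ by Lemma \ref{rectangle}, and a $(k,k)$-grid yields a $k$-thick rectangle by Lemma \ref{grid}, so $(ii)$ implies $(iii)$. Finally, $(iii)$ implies $(ii)$ by Lemma \ref{grid} and the inequality $d_X \leq \dim(X) \cdot d_\infty$. $\square$

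\medskip \noindent
\textbf{Proof of Corollary \ref{linfty}.} If all grids are $C$-thin, then by Lemma \ref{grid} each corner of a flat rectangle is within $d_\infty$-distance $C$ of an adjacent corner. So Theorem \ref{general} applies with $D= \max(C,1)$.

Conversely, suppose that $(X,d_\infty)$ is $\delta$-hyperbolic and contains a $(2n,2n)$-grid. Take the rectangle of Lemma \ref{grid}, and pass to a subrectangle at $w$ so that $d_\infty(w,p)=d_\infty(w,q)=2n$. With $w$ as the base vertex and $z$ the corner opposite to $w$, we have $\bar{z}= \bar{p} \sqcup \bar{q}$.

Let $c$ be a $d_\infty$-midpoint of $w$ and $p$, and set $p'=m(w,p,c) \in I(w,p)$. A hyperplane separating $p'$ from $w$ (resp.\ from $p$) separates $c$ from $w$ (resp.\ from $p$). Hence $p'$ is within $d_\infty$-distance $n$ of both $w$ and $p$. Choose $q' \in I(w,q)$ in the same way. Lemma \ref{rectangle}, applied to geodesics through $p'$ and $q'$, gives four vertices whose sets are
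\[ \bar{p}', \qquad \bar{p}' \cup \bar{q}, \qquad \bar{q}', \qquad \bar{p} \cup \bar{q}'. \]
The first two are at $d_\infty$-distance $2n$, and so are the last two. The other four distances are at most $n$, because a family of pairwise disjoint hyperplanes cannot have members in both $\bar{p}$ and $\bar{q}$. The four-point condition gives $4n \leq 2n+2\delta$, that is, $n \leq \delta$. Thus every grid is $(2\delta+1)$-thin. $\square$

\end{document}
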